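\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\Si{\Sigma}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\Var{\mathbf{Var}}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\sA{\mathsf A}
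\newcommand\sF{\mathsf F}
\newcommand\sM{\mathsf M}
\newcommand\sT{\mathsf T}
\newcommand\cke{\mathsf c_{\ka,\eps}}

\begin{document}

\title[Small Time Trace and Mass of 2D Anderson Models]
{A Short Proof of the Small Time Trace and Mass Asymptotics of Anderson Models on Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson Hamiltonian (AH) and the parabolic Anderson model (PAM) with white noise on an arbitrary bounded planar domain. Gaudreau Lamarre and Pan proved that, at small times, the noise adds a logarithmic term to the expectations of the AH's exponential trace and of the PAM's mass, and that the fluctuations are of lower order. We give a short proof of their theorem. No intersection local time is constructed, and no result about such local times is assumed. Instead, one moment inequality, obtained from Gaussian determinants, supplies both the exponential integrability and the spatial decorrelation that the theorem requires. The mollification is then removed by truncating the eigenvalue series.
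\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Anderson Models}

Fix a bounded domain $D\subset\R^2$ with area $\sA(D)$; no regularity is required of $\partial D$. Let $\xi$ be a standard Gaussian white noise on $\R^2$. The Anderson Hamiltonian (AH) with coupling $\ka\geq0$ is the Dirichlet operator $H_\ka=-\frac12\Delta+\ka\xi$ on $L^2(D)$, and the parabolic Anderson model (PAM) is the function $u_\ka(t,\cdot)=\e^{-tH_\ka}\mathbf 1_D$.

For $\ka>0$, these objects are defined by mollification and renormalization. Put
\[
p_t(x)=\frac{\e^{-|x|^2/2t}}{2\pi t},\qquad
\xi_\eps=\xi*p_{\eps/2},\qquad
\cke=\frac{\ka^2}{2\pi}\log(1/\eps).
\]
The field $\xi_\eps$ is smooth, centered and Gaussian, with $\E[\xi_\eps(x)\xi_\eps(y)]=p_\eps(x-y)$. Hence the Dirichlet operator $H_{\ka,\eps}=-\frac12\Delta+\ka\xi_\eps$ is classical. We write $\la_1(H)\leq\la_2(H)\leq\cdots$ for the eigenvalues of an operator $H$, and $\psi_n(H)$ for associated orthonormal eigenfunctions. Our hypothesis is that of \cite[Section 4]{GLP}:

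\begin{assumption}
\label{Assumption}
$H_\ka$ is a random self-adjoint operator on $L^2(D)$ with an orthonormal basis of eigenfunctions, and $\la_n(H_\ka)\to\infty$ as $n\to\infty$. Moreover, for a suitable choice of eigenfunctions and every $n\geq1$,
\[
\la_n(H_{\ka,\eps})+\cke\to\la_n(H_\ka)
\qquad\text{and}\qquad
\|\psi_n(H_{\ka,\eps})-\psi_n(H_\ka)\|_{L^2(D)}\to0
\]
in probability as $\eps\to0$.
\end{assumption}

For constructions of $H_\ka$, see \cite{ChoukVanZuijlen,Labbe,MatsudaVanZuijlen,Mouzard}.

\subsection{Main Result}

The AH's exponential trace and the PAM's mass $\int_Du_\ka(t,x)\dd x$ are the series
\begin{equation}
\label{Equation: Series}
\sT_\ka(t)=\sum_{n=1}^\infty\e^{-t\la_n(H_\ka)},
\qquad
\sM_\ka(t)=\sum_{n=1}^\infty\e^{-t\la_n(H_\ka)}\big\langle\psi_n(H_\ka),\mathbf 1_D\big\rangle^2.
\end{equation}
For $\ka=0$, they are the heat trace and the heat content of $D$. Our purpose is to give a simpler proof of the following theorem of Gaudreau Lamarre and Pan.

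\begin{theorem}[{\cite[Theorem 1.3]{GLP}}]
\label{Theorem: Main}
Let $\ka>0$, and let Assumption \ref{Assumption} hold. Then, as $t\to0$,
\begin{align*}
\E\big[\sT_\ka(t)\big]&=\sT_0(t)+\tfrac{\ka^2\sA(D)}{4\pi^2}\log t+o(\log t),
&\Var\big[\sT_\ka(t)\big]&=O(1),\\
\E\big[\sM_\ka(t)\big]&=\sM_0(t)+\tfrac{\ka^2\sA(D)}{2\pi}t\log t+o(t\log t),
&\Var\big[\sM_\ka(t)\big]&=O(t^2).
\end{align*}
\end{theorem}

Beyond textbook facts about Gaussian vectors and Brownian paths, the only input of the proof is the Feynman-Kac formula for a bounded potential.

\subsection{Outline of Proof}
\label{Section: Outline}

The trace and the mass are handled by the same argument.

\begin{notation}
\label{Notation: Cases}
The triple $(\sF,Z,w)$ denotes either of the following:
\begin{enumerate}[(1)]
\item $\sF=\sT$, $Z$ is a planar Brownian bridge from $0$ to $0$ on $[0,1]$, and $w=1/(2\pi t)$;
\item $\sF=\sM$, $Z$ is a planar Brownian motion from $0$ on $[0,1]$, and $w=1$.
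\end{enumerate}
We let $Z'$ be an independent copy of $Z$; both are independent of $\xi$. We define $\sF_{\ka,\eps}(t)$ by \eqref{Equation: Series} with the renormalized operator $H_{\ka,\eps}+\cke$ in place of $H_\ka$. Finally, we set
\[
\varrho=\varrho_\ka(t)=\e^{\ka^2t\log t/2\pi},
\]
and we use $C$ for absolute constants that may change from line to line.
\end{notation}

\subsubsection{Step 1: Intersection Functionals}

We first show that the mollified intersection functional of two independent paths has $n$th moment at most $n!$, times a Gaussian factor in the distance between their means (Lemma \ref{Lemma: Mutual}). Cutting a path at its midpoint, we deduce that the renormalized self-intersection functional is exponentially integrable, uniformly in the mollification (Lemma \ref{Lemma: Self}).

\subsubsection{Step 2: Feynman-Kac Formulas}

Inserting these two lemmas into the Feynman-Kac formula yields the estimates of Theorem \ref{Theorem: Main} already for $\eps>0$:

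\begin{proposition}
\label{Proposition: Mollified}
If $0<\eps\leq t\leq1/(12\ka^2)$, then
\[
\big|\E\big[\sF_{\ka,\eps}(t)\big]-\varrho\,\sF_0(t)\big|\leq C\ka^2\sA(D)\,\varrho wt
\quad\text{and}\quad
\Var\big[\sF_{\ka,\eps}(t)\big]\leq C\ka^2\sA(D)\,(\varrho wt)^2.
\]
\end{proposition}

\subsubsection{Step 3: Removing the Mollification}

Assumption \ref{Assumption} gives the convergence of each term of the series $\sF_{\ka,\eps}(t)$, and the same series at time $t/2$ controls its tail. This leads to:

\begin{proposition}
\label{Proposition: Limit}
Under Assumption \ref{Assumption}, if $0<t\leq1/(12\ka^2)$, then $\sF_{\ka,\eps}(t)$ converges to $\sF_\ka(t)$ in $L^1(\Prob)$ as $\eps\to0$.
\end{proposition}

Theorem \ref{Theorem: Main} then follows from Fatou's lemma and a first-order expansion of $\varrho$.

\subsection{Organization}

Section \ref{Section: Past} reviews earlier work and the ideas taken from it; it is not needed for the proof. Steps 1, 2 and 3 occupy Sections \ref{Section: Step 1}, \ref{Section: Step 2} and \ref{Section: Step 3}.

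\section{Past Results and Comparison}
\label{Section: Past}

\subsection{Past Results}

The leading term $\sT_\ka(t)\sim\sA(D)/(2\pi t)$ is equivalent to the Weyl law for the AH, which is due to Mouzard \cite{Mouzard} and was extended in \cite{MatsudaVanZuijlen}. Theorem \ref{Theorem: Main} refines this law. It is used in \cite{GLP} to recover $\ka$, and the length or the Minkowski dimension of $\partial D$, from one realization of the model.

Two later papers develop the method of \cite{GLP}. Djellouli and Gaudreau Lamarre \cite{DGL} find the order of the trace's covariance when $D$ is replaced by a confining potential. Gaudreau Lamarre and Pan \cite{GLP2} treat the mass for a class of fractional noises that includes ours, and obtain its exact variance asymptotics. Both papers draw on the theory of intersection local times. In the planar case, both define the observable as an $L^2$ limit, rather than through the spectrum of $H_\ka$.

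\subsection{Comparison of the Proofs}

The proof in \cite{GLP} first sends $\eps\to0$, obtaining exact moment formulas, and then estimates these formulas. We estimate first. The following parts of the original argument are thereby removed or replaced.
\begin{enumerate}[(1)]
\item {\bf Construction of local times.} The existence of the limiting self- and mutual intersection local times of motions and bridges (\cite[Section 5]{GLP}, building on \cite{ChenBook,Matsuda}) is not needed.
\item {\bf Exponential integrability.} The core bounds, which \cite{GLP} quotes from \cite{ChenBook,GuXu,Matsuda}, are proved here in full, by one determinant computation and one induction.
\item {\bf Convergence of semigroups.} In \cite[Sections 6.2 and 6.5]{GLP}, the mollified kernels are shown to be Cauchy in Hilbert-Schmidt norm, through a computation with two mollification scales, and their limit is then identified. We use the tail bound \eqref{Equation: Tail} instead.
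\item {\bf Separation of paths.} The variance bound in \cite[Section 7.2]{GLP} uses the event that two paths stay apart, tail estimates for their suprema, and repeated H\"older inequalities. Here, the required decay is already part of Lemma \ref{Lemma: Mutual}.
\end{enumerate}
We do not recover the exact moment formulas of \cite{GLP} at $\eps=0$, nor the refinements of Theorem \ref{Theorem: Main} that are remarked on there.

\subsection{Origins of the Ingredients}

The mollified moment formulas in Step 2 are those of Gu and Xu \cite{GuXu} and of \cite{GLP}. Expressing local time moments through Gaussian determinants is classical; see \cite{Berman,CLRS}. Determinant inequalities for a sum of two covariance matrices were applied to intersection local times in \cite{GHX}, and a Gaussian distance factor appears in the related moment formula of \cite{IK}.

Cutting the path in halves goes back to Varadhan \cite{Varadhan} and Le Gall \cite{LeGall85}. Combining this with H\"older's inequality to get exponential moments is Le Gall's idea \cite{LeGall94}, adapted to mollified functionals in \cite[Appendix A]{GuXu}. Our induction is a condensed form of that argument, with fixed H\"older exponents in place of an infinite product. Matsuda \cite{Matsuda} passes from motions to bridges by absolute continuity. We do too, but the deterministic shifts allowed in Lemma \ref{Lemma: Mutual} let us do so with a single cut.

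\section{Theorem \ref{Theorem: Main} Step 1: Intersection Functionals}
\label{Section: Step 1}

\subsection{Outline of Results}

\begin{definition}
For $\de>0$ and continuous paths $f,g:[0,1]\to\R^2$, let
\begin{gather*}
\al^\de(f,g)=\int_0^1\!\!\int_0^1p_\de\big(f(r)-g(s)\big)\dd r\dd s,\\
\be^\de(f)=\tfrac12\al^\de(f,f),
\qquad
X^\de(f)=\be^\de(f)-\tfrac1{2\pi}\log(1/\de).
\end{gather*}
\end{definition}

For fixed $\de$, these functionals are bounded. The next two lemmas hold for both choices of $Z$ in Notation \ref{Notation: Cases}.

\begin{lemma}
\label{Lemma: Mutual}
Let $f,g:[0,1]\to\R^2$ be deterministic continuous paths, and let $L=\min_{r,s}|f(r)-g(s)|$. For all $\de>0$ and integers $n\geq1$,
\[
\E\big[\al^\de(f+Z,g+Z')^n\big]\leq n!\,\e^{-L^2/(4+2\de)}.
\]
\end{lemma}

\begin{lemma}
\label{Lemma: Self}
For all $\de\in(0,1]$, we have $\E\big[\e^{|X^\de(Z)|/6}\big]\leq C$.
\end{lemma}

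\subsection{Proof of Lemma \ref{Lemma: Mutual}}

For $r\in(0,1)^n$ with distinct entries, let $\Si_r$ be the $n\times n$ covariance matrix of the first coordinates of $Z(r_1),\ldots,Z(r_n)$. Fix two such vectors $r$ and $s$, and put
\[
h_j=f(r_j)-g(s_j),\qquad\Si=\Si_r+\Si_s+\de I.
\]
If $N_1,\ldots,N_n$ are standard planar Gaussians, independent of each other and of the paths, then the vector $\big(Z'(s_j)-Z(r_j)+\sqrt\de N_j\big)_{j\leq n}$ consists of two independent coordinate vectors, each with covariance $\Si$. Evaluating its density at $(h_j)_{j\leq n}$ gives
\begin{equation}
\label{Equation: Density}
\E\Bigg[\prod_{j=1}^np_\de\big(h_j+Z(r_j)-Z'(s_j)\big)\Bigg]
=\frac{\exp\big(-\frac12\sum_{i,j}(\Si^{-1})_{ij}\,h_i\cdot h_j\big)}{(2\pi)^n\det\Si}.
\end{equation}

For $v\in\R^n$, Cauchy-Schwarz gives $v_1^2\leq\Si_{11}\,v^\top\Si^{-1}v$, and here $\Si_{11}\leq2+\de$. Applying this to both coordinates of $(h_j)_{j\leq n}$, we see that the numerator in \eqref{Equation: Density} is at most $\e^{-|h_1|^2/(4+2\de)}\leq\e^{-L^2/(4+2\de)}$. As for the denominator, let $\sigma_j>0$ be the eigenvalues of $\Si_r^{-1/2}\Si_s\Si_r^{-1/2}$. Since $1+\sigma_j\geq2\sqrt{\sigma_j}$,
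\[
\det\Si\geq\det(\Si_r+\Si_s)=\det\Si_r\prod_{j=1}^n(1+\sigma_j)\geq2^n\sqrt{\det\Si_r\det\Si_s}.
\]
This bound separates $r$ from $s$. Integrating \eqref{Equation: Density} over both, we get
\begin{equation}
\label{Equation: Separated}
\E\big[\al^\de(f+Z,g+Z')^n\big]\leq\e^{-L^2/(4+2\de)}\,\frac{J_n^2}{(4\pi)^n},
\qquad
J_n=\int_{[0,1]^n}\frac{\mathrm dr}{\sqrt{\det\Si_r}}.
\end{equation}

The points $r_1,\ldots,r_n$ cut $[0,1]$ into intervals of successive lengths $\ell_0,\ldots,\ell_n$. By evaluating the joint density of the $Z(r_j)$'s at the origin, we find that $\det\Si_r$ equals $\ell_0\cdots\ell_n$ for the bridge, and the larger number $\ell_0\cdots\ell_{n-1}$ for the motion. Summing over the $n!$ orderings of the points, and using Dirichlet's integral and the duplication formula $\Gamma(\frac{n+1}2)\Gamma(\frac n2+1)=2^{-n}\sqrt\pi\,n!$, we obtain
\[
J_n\leq n!\,\frac{\Gamma(\frac12)^{n+1}}{\Gamma(\frac{n+1}2)}=(4\pi)^{n/2}\,\Gamma(\tfrac n2+1).
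\]
Finally, $\Gamma(\frac n2+1)^2\leq\Gamma(1)\Gamma(n+1)=n!$ by log-convexity, so \eqref{Equation: Separated} proves the lemma.\qed

\subsection{Proof of Lemma \ref{Lemma: Self}}

Define the two rescaled halves of a path $f$, as seen from its midpoint, by
\[
f_\pm(r)=\sqrt2\,\Big(f\big(\tfrac{1\pm r}2\big)-f\big(\tfrac12\big)\Big),\qquad r\in[0,1].
\]
Splitting $[0,1]^2$ into four squares and using $p_\de(x/\sqrt2)=2p_{2\de}(x)$ gives the identity
\begin{equation}
\label{Equation: Halving}
\be^\de(f)=\tfrac12\Big(\be^{2\de}(f_-)+\be^{2\de}(f_+)+\al^{2\de}(f_-,f_+)\Big).
\end{equation}

\subsubsection{Brownian Motion}

Let $B$ be a planar Brownian motion from $0$, and let $\ga^\de=\be^\de(B)-\E[\be^\de(B)]$. We claim that for every $\de>0$,
\begin{equation}
\label{Equation: Induction}
\E\big[\e^{a\ga^\de}\big]\leq\e^{6a^2}\qquad\text{whenever }|a|\leq\tfrac14.
\end{equation}
If $\de\geq1$, then $|\ga^\de|\leq1$, and \eqref{Equation: Induction} follows from $\e^x\leq1+x+x^2$ on $[-1,1]$. It is therefore enough to deduce the claim for $\de$ from the claim for $2\de$.

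The halves $B_-$ and $B_+$ are independent Brownian motions from $0$. Thus, by Lemma \ref{Lemma: Mutual}, the variable $\al=\al^{2\de}(B_-,B_+)$ satisfies
\[
\E\big[\e^{b\al}\big]\leq1+b\,\E[\al]+\sum_{n\geq2}|b|^n\leq\e^{b\E[\al]+2b^2},\qquad|b|\leq\tfrac12.
\]
By \eqref{Equation: Halving}, $2\ga^\de$ is the sum of $\al-\E[\al]$ and two independent copies of $\ga^{2\de}$. H\"older's inequality with exponents $4/3$ and $4$ now gives, for $|a|\leq1/4$,
\[
\E\big[\e^{a\ga^\de}\big]
\leq\E\big[\e^{\frac23a\ga^{2\de}}\big]^{3/2}\,\E\big[\e^{2a(\al-\E[\al])}\big]^{1/4}
\leq\e^{4a^2}\e^{2a^2},
\]
which proves \eqref{Equation: Induction}. Next, the mean
\[
\E\big[\be^\de(B)\big]=\int_0^1\frac{1-u}{2\pi(u+\de)}\dd u=\frac{(1+\de)\log(1+1/\de)-1}{2\pi}
\]
differs from $\frac1{2\pi}\log(1/\de)$ by a bounded amount on $(0,2]$. Taking $a=\pm1/4$ in \eqref{Equation: Induction}, we conclude that
\begin{equation}
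\label{Equation: Motion}
\E\big[\e^{|X^\de(B)|/4}\big]\leq C,\qquad0<\de\leq2.
\end{equation}
In particular, the lemma holds for the motion.

\subsubsection{Brownian Bridge}

Now let $Z$ be the bridge. By \eqref{Equation: Halving},
\[
X^\de(Z)=\tfrac12\Big(X^{2\de}(Z_-)+X^{2\de}(Z_+)+\al^{2\de}(Z_-,Z_+)\Big)-\tfrac{\log2}{2\pi},
\]
so the convexity of the exponential yields
\begin{equation}
\label{Equation: Three Terms}
\e^{|X^\de(Z)|/6}\leq C\Big(\e^{|X^{2\de}(Z_-)|/4}+\e^{|X^{2\de}(Z_+)|/4}+\e^{\al^{2\de}(Z_-,Z_+)/4}\Big).
\end{equation}
Both halves end at the point $V=-\sqrt2\,Z(1/2)$, which has density $p_{1/2}$. Given $V=v$, they are independent Brownian bridges from $0$ to $v$ on $[0,1]$.

On the one hand, Brownian motion is the mixture of these same bridges with endpoint density $p_1$, and $p_{1/2}\leq2p_1$. Hence the law of $Z_\pm$ is at most twice the law of $B$, and \eqref{Equation: Motion} bounds the expectations of the first two terms in \eqref{Equation: Three Terms}. On the other hand, Lemma \ref{Lemma: Mutual} for bridges, with $f(r)=g(r)=rv$, shows that the third term has conditional expectation at most $\sum_{n\geq0}4^{-n}=4/3$ given $V=v$.\qed

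\section{Theorem \ref{Theorem: Main} Step 2: Feynman-Kac Formulas}
\label{Section: Step 2}

In this section we prove Proposition \ref{Proposition: Mollified}. Throughout, we write
\[
\theta=\ka^2t\in(0,\tfrac1{12}]\qquad\text{and}\qquad\de=\eps/t\in(0,1].
\]

\subsection{Moment Formulas}

Recall the classical Feynman-Kac formula \cite[Chapter 1]{Sznitman}. For a bounded continuous potential $U$ on $D$, the Dirichlet semigroup of $-\frac12\Delta+U$ has the symmetric kernel
\[
\mathcal K(t;x,y)=p_t(x-y)\,\E\Big[\mathbf 1_{\{W([0,t])\subset D\}}\,\e^{-\int_0^tU(W(r))\dd r}\Big],
\]
where $W$ is a Brownian bridge from $x$ to $y$ on $[0,t]$, and this kernel obeys the Chapman-Kolmogorov equation. The trace is thus $\int_{D^2}\mathcal K(t/2;x,y)^2\dd x\dd y=\int_D\mathcal K(t;x,x)\dd x$, and the mass is $\int_{D^2}\mathcal K(t;x,y)\dd x\dd y$. For $x\in D$ and a path $f$, put
\[
I_x(f)=\mathbf 1_{\{x+\sqrt t\,f([0,1])\subset D\}},
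\qquad
G_x(f)=-\ka t\int_0^1\xi_\eps\big(x+\sqrt t\,f(r)\big)\dd r.
\]
By Brownian scaling, in both cases of Notation \ref{Notation: Cases},
\begin{equation}
\label{Equation: FK}
\sF_0(t)=w\int_D\E\big[I_x(Z)\big]\dd x,
\qquad
\sF_{\ka,\eps}(t)=w\int_D\E_Z\big[I_x(Z)\,\e^{G_x(Z)-t\cke}\big]\dd x,
\end{equation}
where $\E_Z$ averages over $Z$ only.

For deterministic paths, the variables $G_x(f)$ are centered and jointly Gaussian. Since $p_\eps(\sqrt t\,v)=t^{-1}p_\de(v)$, their covariance is
\[
\E\big[G_x(f)G_y(g)\big]=\theta\,\al^\de(z+f,g),\qquad z=(x-y)/\sqrt t.
\]
In particular, $G_x(f)$ has variance $2\theta\be^\de(f)$. As $t\cke=\frac\theta{2\pi}\big(\log(1/\de)-\log t\big)$, it follows that
\[
\E\big[\e^{G_x(f)-t\cke}\big]=\varrho\,\e^{\theta X^\de(f)}.
\]
This is where the logarithm of $t$ enters. Let us abbreviate $X=X^\de(Z)$, $X'=X^\de(Z')$ and $\al_z=\al^\de(z+Z,Z')$. Averaging \eqref{Equation: FK} and its square over $\xi$, by Tonelli's theorem, we obtain
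\begin{align}
\label{Equation: Mean}
\E\big[\sF_{\ka,\eps}(t)\big]&=\varrho w\int_D\E\big[I_x(Z)\,\e^{\theta X}\big]\dd x,\\
\label{Equation: Variance}
\Var\big[\sF_{\ka,\eps}(t)\big]&=(\varrho w)^2\int_{D^2}\E\Big[I_x(Z)I_y(Z')\,\e^{\theta(X+X')}\big(\e^{\theta\al_z}-1\big)\Big]\dd x\dd y.
\end{align}

\subsection{Expectation Bound}

Since $6\theta\leq1$, convexity gives $|\e^{\theta X}-1|\leq\e^{\theta|X|}-1\leq6\theta\,\e^{|X|/6}$. By \eqref{Equation: FK}, \eqref{Equation: Mean} and Lemma \ref{Lemma: Self},
\[
\big|\E\big[\sF_{\ka,\eps}(t)\big]-\varrho\,\sF_0(t)\big|
\leq\varrho w\,\sA(D)\,\E\big[|\e^{\theta X}-1|\big]\leq C\varrho w\,\sA(D)\,\theta.
\]

\subsection{Variance Bound}

We expand $(\e^a-1)^2=\sum_{n\geq2}(2^n-2)a^n/n!$ and apply Lemma \ref{Lemma: Mutual} with $f\equiv z$ and $g\equiv0$. Since $\de\leq1$, this gives
\[
\E\big[(\e^{\theta\al_z}-1)^2\big]\leq\e^{-|z|^2/6}\sum_{n\geq2}(2\theta)^n\leq8\theta^2\,\e^{-|z|^2/6}.
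\]
Moreover, $\E[\e^{2\theta(X+X')}]=\E[\e^{2\theta X}]^2\leq C$ by Lemma \ref{Lemma: Self}, because $2\theta\leq1/6$. Dropping the indicators in \eqref{Equation: Variance} and applying Cauchy-Schwarz, we get
\[
\Var\big[\sF_{\ka,\eps}(t)\big]\leq C(\varrho w)^2\,\theta\int_{D^2}\e^{-|x-y|^2/12t}\dd x\dd y
\leq C(\varrho w)^2\,\theta\,t\,\sA(D).
\]
As $\theta=\ka^2t$, Proposition \ref{Proposition: Mollified} is proved.\qed

\section{Theorem \ref{Theorem: Main} Step 3: Removing the Mollification}
\label{Section: Step 3}

\subsection{Proof of Proposition \ref{Proposition: Limit}}

Fix $t$. By Proposition \ref{Proposition: Mollified}, there is a finite $K$ such that
\[
\E\big[\sF_{\ka,\eps}(t)^2\big]^{1/2}\leq K
\qquad\text{and}\qquad
\E\big[\sF_{\ka,\eps}(t/2)\big]\leq K
\qquad\text{for all }\eps\leq t/2.
\]
Let $S_{N,\eps}$ and $S_N$ be the sums of the first $N$ terms of the nonnegative series $\sF_{\ka,\eps}(t)$ and $\sF_\ka(t)$. By Assumption \ref{Assumption}, $S_{N,\eps}\to S_N$ in probability as $\eps\to0$. Since $0\leq S_{N,\eps}\leq\sF_{\ka,\eps}(t)$ is bounded in $L^2(\Prob)$, the convergence also holds in $L^1(\Prob)$. In particular, $\E[S_N]\leq K$. By monotone convergence, $\sF_\ka(t)$ is integrable and $\E[\sF_\ka(t)-S_N]\to0$ as $N\to\infty$.

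Let $R>0$. On the event $\{\la_N(H_{\ka,\eps})+\cke>R\}$, a termwise comparison gives
\begin{equation}
\label{Equation: Tail}
0\leq\sF_{\ka,\eps}(t)-S_{N,\eps}\leq\e^{-tR/2}\,\sF_{\ka,\eps}(t/2).
\end{equation}
Using Cauchy-Schwarz on the complementary event, we deduce that
\[
\E\big[\sF_{\ka,\eps}(t)-S_{N,\eps}\big]\leq K\e^{-tR/2}+K\,\Prob\big[\la_N(H_{\ka,\eps})+\cke\leq R\big]^{1/2}.
\]
Hence, by the triangle inequality, Assumption \ref{Assumption} and the portmanteau theorem,
\begin{multline*}
\limsup_{\eps\to0}\E\big[|\sF_{\ka,\eps}(t)-\sF_\ka(t)|\big]\\
\leq K\e^{-tR/2}+K\,\Prob\big[\la_N(H_\ka)\leq R\big]^{1/2}+\E\big[\sF_\ka(t)-S_N\big].
\end{multline*}
The last two terms vanish as $N\to\infty$, because $\la_N(H_\ka)\to\infty$. Letting $R\to\infty$ afterwards finishes the proof.\qed

\subsection{Proof of Theorem \ref{Theorem: Main}}

Let $0<t\leq1/(12\ka^2)$. By Proposition \ref{Proposition: Limit}, the expectations $\E[\sF_{\ka,\eps}(t)]$ converge to $\E[\sF_\ka(t)]$. Fatou's lemma, along a sequence of $\eps$'s for which $\sF_{\ka,\eps}(t)$ converges almost surely, shows that the variance bound of Proposition \ref{Proposition: Mollified} also passes to the limit. Therefore,
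\begin{equation}
\label{Equation: Nonasymptotic}
\begin{aligned}
\big|\E\big[\sF_\ka(t)\big]-\varrho\,\sF_0(t)\big|&\leq C\ka^2\sA(D)\,\varrho wt,\\
\Var\big[\sF_\ka(t)\big]&\leq C\ka^2\sA(D)\,(\varrho wt)^2.
\end{aligned}
\end{equation}

Now let $t\to0$. Since $D$ is open and $Z$ has bounded paths, $I_x(Z)\to1$ almost surely for each $x\in D$. By \eqref{Equation: FK} and dominated convergence, $\sF_0(t)=w\big(\sA(D)+o(1)\big)$. Also, $\varrho-1=\frac{\ka^2}{2\pi}t\log t+o(t\log t)$. Thus \eqref{Equation: Nonasymptotic} gives $\Var[\sF_\ka(t)]=O\big((wt)^2\big)$ and
\[
\E\big[\sF_\ka(t)\big]-\sF_0(t)=(\varrho-1)\sF_0(t)+O(wt)=\tfrac{\ka^2\sA(D)}{2\pi}\,wt\log t+o(wt\log t).
\]
Since $wt=1/(2\pi)$ for the trace and $wt=t$ for the mass, these are the four assertions of the theorem.\qed

\begin{remark}
The bounds \eqref{Equation: Nonasymptotic} are somewhat more precise than Theorem \ref{Theorem: Main}: they hold on an explicit time interval, and their right-hand sides depend on $D$ only through its area.
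\end{remark}

\end{document}
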